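\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\SL}{\mathrm{SL}}

\title{Exotic masures of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A masure is the analogue of a Bruhat--Tits building for a Kac--Moody group over a valued field. Masures also have an axiomatic definition in which no group appears. We prove that, in rank two, the correspondence between masures and valuated root data fails in both directions. First, for every $2\times 2$ Cartan matrix of affine or indefinite type, we give a free construction of masures in which the finite thickness and the twin trees occurring as residues can be prescribed. For any parameters it yields uncountably many thick, locally finite masures with trivial automorphism group. Second, for each such matrix we exhibit a valuated root datum that has no masure. This answers in the negative a question raised by Rousseau and by Charignon.
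\end{abstract}

\section{Introduction}

Masures were invented by Gaussent and Rousseau \cite{GR08} to do for Kac--Moody groups over valued fields what Bruhat--Tits buildings do for reductive groups. They have since been constructed for all split Kac--Moody groups \cite{Rou16} and for a wide class of almost split ones \cite{Cha09,Rou17}; see \cite{Heb26} for a recent account. Rousseau \cite{Rou11} gave them an axiomatic definition, later simplified by H\'ebert \cite{Heb20,Heb22}, and much of the theory is deduced from it. A masure has a twin building at infinity and a twin building as residue at each point \cite{Rou11}. Ciobotaru, M\"uhlherr and Rousseau \cite{CMR20} equip the former with a cone topology and use it to recognize strongly transitive actions. One would therefore like to know what the axioms describe. To our knowledge, every thick masure in the literature whose vectorial Weyl group is infinite and irreducible is built from a Kac--Moody group.

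For affine buildings the answer is classical. Every valuated root datum with a finite root system gives a building \cite{BT72}. Conversely, Tits \cite{Tit86} showed that thick irreducible affine buildings of dimension at least three arise in this way, whereas Ronan \cite{Ron86} showed that two-dimensional ones can be assembled from freely chosen generalized polygons. Rousseau explains in \cite[Introduction and 4.12]{Rou11} that the main obstacle to a similar picture for masures is that one does not know how to attach a masure to a valuated root datum with an infinite root system. The same problem is posed by Charignon \cite[5.6]{Cha09}.

We settle both directions in rank two. Throughout, we fix a generalized Cartan matrix
\[
\mathbb M=\begin{pmatrix}2&-a\\-b&2\end{pmatrix},\qquad ab\geq 4,
\]
and a two-dimensional model apartment $\A$ associated with it, with affine Weyl group $W^a$.

\subsection{A free construction of masures}

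A \textbf{vertex} is a point lying on two walls. The residue of a masure of type $\A$ at a vertex is a twin tree. Our main result is the analogue for masures of Ronan's theorem.

\begin{theorem}\label{thm:main}
Assume that $\A$ has countably many walls, and let $q$ be a $W^a$-invariant function on the set of walls, with values in the integers $\geq 2$. For each vertex $x$ of $\A$, let $\mathcal R_x$ be a non-empty class of twin trees with the valencies prescribed by $q$ at $x$, depending only on the $W^a$-orbit of $x$. Then there is a masure $\Delta$ of type $\A$ with the following properties.
\begin{enumerate}
\item Every local panel contained in a wall $M$ is a face of exactly $q(M)+1$ local chambers.
\item The residue at every vertex of type $x$ belongs to $\mathcal R_x$. At one vertex it can be any given member of this class.
\end{enumerate}
If every $\mathcal R_x$ contains uncountably many isomorphism classes, one can moreover arrange that no two vertices of $\Delta$ have isomorphic residues.
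\end{theorem}

Suppose that the walls are the lines on which a real root takes an integer value. We say that a masure has \textbf{parameters} $(q_1,q_2)$ if $q(M)=q_i$ whenever the root of $M$ is conjugate to the simple root $\alpha_i$. Such a masure is thick and locally finite in the sense of \cite{CMR20}.

\begin{corollary}\label{cor:rigid}
For all integers $q_1,q_2\geq2$ there are uncountably many pairwise non-isomorphic masures of type $\A$ with parameters $(q_1,q_2)$ and trivial automorphism group. Every thick, locally finite twin tree is a residue of such a masure, for suitable parameters.
\end{corollary}

None of these masures comes from a Kac--Moody group or from a valuated root datum, since the group would permute the apartments transitively. The parameters need not be prime powers, and if they are, the two primes may differ.

The closest earlier constructions are that of Ronan and the construction by Berenstein and Kapovich \cite{BK12} of non-discrete affine buildings for all finite dihedral groups. The first is an induction over balls and needs a locally finite system of walls. The second relies on a CAT(0) metric. Neither is available in a masure. We take from Ronan the idea of prescribing the residues, and from Ronan and Tits \cite{RT99} a supply of twin trees.

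Our approximations to $\Delta$ are finite unions of apartments through a common sector-germ, in which every point already carries the whole residue that it will have in the end. The part of a new apartment that lies in the old ones is bounded by a single monotone curve. We trace this curve, making one local choice at a time. Since the curve has no loops, the choices never conflict, and this is what keeps the thickness finite. The same procedure lets us replace the common sector-germ by an adjacent one, and the axioms of a masure then hold in the limit.

\subsection{Valuated root data without a masure}

\begin{theorem}\label{thm:nomasure}
There is a generating root datum of type $\mathbb M$, with root groups isomorphic to the additive group of $\mathbb F_2(\!(\varpi)\!)$, and a discrete valuation of it, such that the group acts on no masure compatibly with the valuation. This valuated root datum has no good family of parahoric subgroups.
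\end{theorem}

The root datum is obtained from Tits' construction of Moufang twin trees with trivial commutation relations \cite[\S9]{Tit90}; see also \cite{RR06}. The new point is an obstruction. The torus acts on one root group through a character that is continuous but varies too fast near $1$, and this destroys the uniqueness in the Iwasawa decomposition.

\subsection{Organization of the paper}

Section \ref{sec:background} recalls what we need about masures and twin trees. Section \ref{sec:scaffolds} introduces the local models, called stars, and the finite approximations, called scaffolds. Section \ref{sec:extension} contains the two extension results for scaffolds. Theorem \ref{thm:main} and Corollary \ref{cor:rigid} are proved in Section \ref{sec:proof}. Theorem \ref{thm:nomasure} is proved in Section \ref{sec:datum}, which is independent of Sections \ref{sec:scaffolds} to \ref{sec:proof}.

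\section{Masures and twin trees}\label{sec:background}

We use the terminology of \cite{Rou11} and \cite[\S2]{CMR20}.

\subsection{The model apartment}

Let $V$ be a real plane and $\alpha_1,\alpha_2$ a basis of $V^*$. The coroots $\alpha_i^\vee\in V$ are defined by $\alpha_i(\alpha_i^\vee)=2$, $\alpha_2(\alpha_1^\vee)=-a$ and $\alpha_1(\alpha_2^\vee)=-b$. The simple reflections $s_1,s_2$ generate an infinite dihedral group $W^v$. We write $\Phi=\Phi^+\sqcup\Phi^-$ for the set of real roots and $C=\{\alpha_1>0,\ \alpha_2>0\}$ for the fundamental chamber.

The Tits cone $\T=W^v\overline C$ is convex, $\T\setminus\{0\}$ is open, and $\T\cap-\T=\{0\}$. The kernels of the roots meet $\T$ in rays that are ordered like $\Z$, and the positive chambers lie between consecutive rays. The only non-spherical vectorial face is $\{0\}$. A ray is \textbf{generic} if its direction lies in $\pm\T$, and $x\leq y$ means $y-x\in\T$.

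The model apartment $\A$ is $V$ together with the walls $\{\alpha+k=0\}$, for $\alpha\in\Phi$ and $k\in\Lambda_\alpha$. Each $\Lambda_\alpha\subset\R$ is infinite and contains $0$, and the group $W^a$ generated by the reflections in the walls permutes the walls. An \textbf{apartment of type $\A$} is a set with a bijection from $\A$, given up to $W^a$. A bijection between apartments that respects this structure is a \textbf{Weyl--isomorphism}.

\subsection{Enclosed sets}

A subset of an apartment is \textbf{enclosed} if it is a finite intersection of closed half-apartments. We need only one property of the enclosure $\cl(F)$ of a filter $F$: an enclosed set that contains $F$ contains $\cl(F)$.

A \textbf{chimney} is a filter $\cl(F^\ell+F^v)$, where $F^\ell$ is a local face and $F^v$ is a vectorial face, its direction. Its germ consists of the sets containing $\cl(F^\ell+\xi+F^v)$ for some $\xi\in F^v$. If $F^v=\{0\}$, the chimney is a closed face. Otherwise it is \textbf{splayed}, and every element of its germ contains a generic ray. If $F^v$ is a chamber, the germ is a sector-germ.

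\begin{lemma}\label{lem:cover}
Let $F$ be a point, a germ of an interval, a closed face or a germ of a chimney. If a finite union of enclosed sets contains $F$, then one of them contains $F$.
\end{lemma}

\begin{proof}
The first two cases are clear. Let $F^\ell$ be the germ at $x$ of $x+F^v_0$. Every root has constant sign on $F_0^v$ and on $F^v$. So, for a small neighborhood $N$ of $0$ and a far enough $\xi\in F^v$, the set $x+(N\cap F_0^v)+\xi+F^v$ lies in a single cell of the arrangement formed by the finitely many walls involved. One of the enclosed sets contains this cell, and hence contains $\cl(F^\ell+\xi+F^v)$.
\end{proof}

By a \textbf{polygon} we mean a finite intersection of closed half-planes.

\begin{lemma}\label{lem:convex}
Let $D\subset\A$ be a connected finite union of polygons. If $D$ coincides near each of its points with an enclosed set, then $D$ is enclosed.
\end{lemma}

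\begin{proof}
The set $D$ is closed, connected and locally convex, hence convex by the Tietze--Nakajima theorem. So it is a polygon. It is the intersection of finitely many of its tangent cones, and these are enclosed.
\end{proof}

\subsection{The masure}

\begin{definition}[\cite{Rou11}, {\cite[\S2.4]{CMR20}}]
A \textbf{masure} of type $\A$ is a set $\Delta$ covered by a family $\mathcal A$ of subsets, its apartments, subject to the following axioms.
\begin{enumerate}[(MAO)]
\item[(MA1)] Each $A\in\mathcal A$ is an apartment of type $\A$.
\item[(MA2)] Let $F$ be a point, a germ of a preordered interval, a generic ray or a solid chimney of $A$. If $F$ lies in $A'$, then so does $\cl_A(F)$, and some Weyl--isomorphism $A\to A'$ fixes $\cl_A(F)$.
\item[(MA3)] A germ $\g R$ of a splayed chimney lies in a common apartment with any closed face or germ of a solid chimney $F$.
\item[(MA4)] If $A$ and $A'$ both contain such $\g R$ and $F$, then $\cl_A(\g R\cup F)$ lies in $A'$ and is fixed by some Weyl--isomorphism $A\to A'$.
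\item[(MAO)] If $x,y\in A\cap A'$ and $x\leq y$ in $A$, then $[x,y]_A=[x,y]_{A'}$.
\end{enumerate}
\end{definition}

We shall verify these axioms for all chimneys, so solidity plays no role.

\subsection{Twin trees}

A \textbf{twin tree} \cite{RT94} is a pair of trees $L=(L_+,L_-)$ with a codistance $\delta(p,n)\in\Z_{\geq0}$, defined for vertices $p\in L_+$ and $n\in L_-$. Replacing $p$ by a neighbor changes $\delta(p,n)$ by $\pm1$. If $\delta(p,n)>0$, exactly one neighbor of $p$ increases it; we call this neighbor a \textbf{projection}. The same holds with $p$ and $n$ exchanged.

Vertices at codistance $0$ are \textbf{opposite}, and two edges are opposite if their endpoints are opposite in pairs. A \textbf{twin apartment} is a pair of lines $(p_i)_{i\in\Z}$, $(n_i)_{i\in\Z}$ with $\delta(p_i,n_j)=|i-j|$. It is closed under projections.

We use the following facts. Two opposite edges lie in a unique twin apartment, and any two vertices lie in some twin apartment \cite[\S5.8]{AB08}. In a thick twin tree the vertices have two colors, adjacent vertices have different colors, opposite vertices have the same color, and the valency depends only on the color \cite{RT94}. Finally:

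\begin{theorem}[Ronan--Tits \cite{RT99}]\label{thm:RT}
For any two integers $\geq3$ there are uncountably many isomorphism classes of twin trees with these valencies.
\end{theorem}

Let $y$ be a vertex of a masure of type $\A$. The germs at $y$ of rays contained in walls are the vertices of two trees, one for each sign. Adjacency and codistance are read in any apartment that contains the two germs. The resulting twin tree is the \textbf{residue} at $y$; see \cite[5.3 and 5.6]{Rou11}.

\section{Stars and scaffolds}\label{sec:scaffolds}

Until the end of Section \ref{sec:proof} we fix a function $q$ as in Theorem \ref{thm:main}.

\subsection{Stars}

For $x\in\A$, a \textbf{star of type $x$} is a set covered by apartments of type $\A$, all passing through a point $o$ that corresponds to $x$. It is defined as follows.

If $x$ lies on no wall, the star is $\A$. If $x$ lies on exactly one wall $M$, the star consists of $q(M)+1$ half-apartments glued along $M$, and any two of them form an apartment.

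Let $x$ be a vertex, and take it as the origin. The walls through $x$ meet $\T$ in rays $v_i$, $i\in\Z$, numbered in order. Their reflections generate a group $W_x\subset W^a$, which acts on the indices as the group generated by the maps $i\mapsto 2j-i$. Hence the value $q^{(i)}$ of $q$ on the wall containing $v_i$ depends only on the parity of $i$. The complement of $\T\cup-\T$ consists of two cones $E_+$ and $E_-$. Here $E_+$ is the one approached by $v_i$ as $i\to+\infty$ and by $-v_j$ as $j\to-\infty$.

Let $L$ be a twin tree whose two colors are called even and odd, with valencies $q^{(0)}+1$ and $q^{(1)}+1$. These are the \textbf{valencies prescribed by $q$ at $x$}. A \textbf{frame} is a twin apartment $(p_i,n_i)_{i\in\Z}$ numbered so that $p_0$ is even. Take one copy of $\A$ for each frame. Glue the copies of two frames $(p_i,n_i)$ and $(p'_i,n'_i)$ by the identity
\begin{itemize}
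\item at $x$;
\item along $v_i$ if $p_i=p_i'$, and along the cone between $v_i$ and $v_{i+1}$ if also $p_{i+1}=p'_{i+1}$;
\item along $-v_i$ if $n_i=n_i'$, and along the cone between $-v_i$ and $-v_{i+1}$ if also $n_{i+1}=n'_{i+1}$;
\item along $E_\pm$ if $p_i=p_i'$ for all $i$ close enough to $\pm\infty$.
\end{itemize}
This is an equivalence relation. It is invariant under $W_x$, which acts at the same time on $\A$ and on the numbering of frames. The quotient by the relation and by $W_x$ is the \textbf{star of $L$}. Each copy of $\A$ injects into it, and its apartments correspond to the twin apartments of $L$.

\begin{lemma}\label{lem:star}
Every star has the following properties.
\begin{enumerate}[(S1)]
\item Two apartments meet in a finite intersection of half-apartments whose walls contain $o$, and some Weyl--isomorphism between them fixes this intersection.
\item A half-apartment $H$ whose wall $M$ contains $o$ lies in exactly $q(M)$ apartments. Any two of them meet in $H$, and the closure of their symmetric difference is an apartment. Let $r\subset M$ be a ray issuing from $o$, and let $\Sigma$ be an apartment containing a neighborhood of $r\setminus\{o\}$ in $H$. Then exactly one of these $q(M)$ apartments contains a neighborhood of $r\setminus\{o\}$ in $\Sigma$.
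\item Let $\Sigma$ be an apartment, and let $r$ be a positive generic ray issuing from $o$ in any apartment. Then there is a ray $r'\subset\Sigma$ such that $r\cup r'$ is a line in some apartment.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the star of a twin tree needs an argument.

(S1) Take two frames. Let $I_+$ be the interval of those $i$ for which $p_i$ belongs to the second frame, and define $I_-$ likewise with the $n_j$.

If $I_+$ is unbounded, then $I_-\neq\emptyset$. Indeed, after renumbering we may assume that $p_i=p_i'$ for large $i$. For large $i$ the function $\delta(p_i,\cdot)$ is positive on the geodesic from $n_0$ to $n'_0$, so it has no interior local minimum there. It takes the value $i$ at both ends, so it increases from each end up to the midpoint. The midpoint is thus reached by projections from $n_0$ and from $n_0'$, and lies in both frames. In the same way, $I_+\ne\emptyset$ if $I_-$ is unbounded.

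If $i\in I_+$, $j\in I_-$ and $i>j$, taking projections gives $[i,+\infty)\subset I_+$ and $(-\infty,j]\subset I_-$. The case $i<j$ is symmetric. So, up to reversing the numbering, one of the following holds:
\begin{itemize}
\item one of $I_+$, $I_-$ is empty and the other is finite;
\item $I_+=I_-=\{i\}$;
\item $I_+=[i,+\infty)$ and $I_-=(-\infty,j]$ with $j\leq i$;
\item $I_+=I_-=\Z$.
\end{itemize}
In each case the second frame can be renumbered so that $p_i=p'_i$ on $I_+$ and $n_j=n_j'$ on $I_-$; in the last three cases the numbering of the $n_j'$ is forced by the codistance. The two copies of $\A$ are then glued by the identity along the convex cone generated by the $v_i$, $i\in I_+$, and the $-v_j$, $j\in I_-$. This proves (S1).

(S2) Say that $H$ contains the $p_i$ with $i\geq0$ and the $n_j$ with $j\leq0$. If $p\neq p_1$ is a neighbor of $p_0$, the edges $\{p,p_0\}$ and $\{n_{-1},n_0\}$ are opposite. The twin apartment containing them contains $H$, by projections. So the apartments containing $H$ correspond bijectively to the $q(M)$ neighbors $p\ne p_1$ of $p_0$, and likewise to the neighbors $n\neq n_{-1}$ of $n_0$. This gives the number of apartments and the last assertion. By (S1), any two of them meet in $H$. Suppose that they correspond to $p,n$ and to $p',n'$. Then $\delta(p,n)=2$ and $n'\neq n$, so $\delta(p,n')=0$. The twin apartment containing $\{p,p_0\}$ and $\{n',n_0\}$ contains the two halves complementary to $H$, again by projections.

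(S3) The ray $r$ lies in the cone over an edge $\{p,p'\}$ of $L_+$. Let $(n_j)$ be the negative line of $\Sigma$. The function $j\mapsto\delta(p,n_j)$ has no positive local minimum, so it vanishes at some $j$. At least one of $n_{j\pm1}$ is then opposite to $p'$. So $\Sigma$ has an edge opposite to $\{p,p'\}$. In the apartment containing these two edges, the ray opposite to $r$ lies in the cone over the edge of $\Sigma$.
\end{proof}

\subsection{Scaffolds and their flats}

\begin{definition}\label{def:scaffold}
A \textbf{scaffold} is a set $Y$ covered by finitely many apartments of type $\A$, its \textbf{sheets}, and given the quotient topology. It comes with a negative sector-germ $\g d$, its \textbf{base}, and, for each $y\in Y$, with a star $S_y$ and the germ $\tau_y$ at $y$ of an injective map from $Y$ to $S_y$. We require:
\begin{enumerate}[(i)]
\item Every sheet contains $\g d$. Two sheets meet in an enclosed set, which is fixed by a Weyl--isomorphism between them.
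\item On every sheet $A$ through $y$, the map $\tau_y$ is the germ of a Weyl--isomorphism from $A$ onto an apartment $T_yA$ of $S_y$, sending $y$ to $o$.
\end{enumerate}
A \textbf{flat} of $Y$ is a subset $F$, with a structure of apartment of type $\A$, that satisfies (ii) and is a finite union of enclosed subsets on each of which the inclusion $F\subset Y$ agrees with a Weyl--isomorphism onto a sheet.

An \textbf{extension} of $Y$ is a scaffold $Y'\supset Y$, possibly with another base, such that the sheets of $Y$ are flats of $Y'$ and such that, at each $y\in Y$, the star is the same and $\tau_y$ is extended. Flats of $Y$ are then flats of $Y'$.
\end{definition}

\begin{lemma}\label{lem:flats}
Let $F,F'$ be flats of a scaffold.
\begin{enumerate}
\item The set $F\cap F'$ is a finite union of enclosed subsets of $F$, each fixed by a Weyl--isomorphism $F\to F'$.
\item If $F\cap F'$ is connected, it is enclosed and is fixed by a single Weyl--isomorphism.
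\item If $F\cap F'$ is a half-apartment, the closure of the symmetric difference of $F$ and $F'$ is a flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from (i) and the definition of a flat. By part 1 and (ii), near any of its points $y$ the set $F\cap F'$ corresponds under $\tau_y$ to $T_yF\cap T_yF'$. So (S1) and Lemma \ref{lem:convex} show that it is enclosed if it is connected. Its inclusion into $F'$ is then locally affine on a convex set, hence affine. A Weyl--isomorphism that fixes it near a relative interior point therefore fixes all of it. This is part 2.

For part 3, let $M$ be the wall of $F\cap F'$. Use the Weyl--isomorphism $F\to F'$ that fixes $F\cap F'$, followed by the reflection in $M$, to identify $F$ with the union of the two outer halves. This union satisfies (ii) at the points of $M$ by (S1) and (S2), because the only elements of $W^a$ that fix $M$ are the identity and the reflection.
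\end{proof}

\subsection{Straight paths}

Let $Y$ be a scaffold. By (i) we can identify all its sheets with $\A$ by Weyl--isomorphisms that agree on intersections and send $\g d$ to the germ of $-C$. This gives a map $\rho:Y\to\A$. For sheets $A,B$ put
\[
D(A,B)=\rho(A\cap B).
\]
This enclosed set contains a translate of $-C$, so it is an intersection of half-apartments $\{\beta\leq k\}$ with $\beta\in\Phi^+$. In particular it is a \textbf{lower set}: it is stable under translation by $-\overline C$. Hence all sheets through a point $y$ contain the same closed sector $Q_y$ with base point $y$ and germ $\g d$.

A path in $Y$ is \textbf{straight} if it consists of finitely many affine segments of sheets and if, near each interior point $y$, its image under $\tau_y$ is affine in some apartment of $S_y$. Segments of flats are straight. The next lemma is a substitute for the monotonicity of Hecke paths \cite{GR08}.

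\begin{lemma}\label{lem:straight}
Let $\gamma:[0,1]\to Y$ be a straight path such that the initial velocity of $\rho\circ\gamma$ lies in $\overline C$. Then $\gamma$ is an affine segment of $Q_{\gamma(1)}$. Consequently, every flat that contains the base is a sheet.
\end{lemma}

\begin{proof}
Suppose that $\gamma|_{[0,c]}$ is an affine segment of $Q_{\gamma(c)}$, as it is for the first piece of $\gamma$. Put $y=\gamma(c)$. A sheet $A$ containing the next piece contains $Q_y$, so $T_yA$ contains the germ of $\tau_y\circ\gamma$. This germ is affine in some apartment of $S_y$, and by (S1) it is then affine in $T_yA$. So $\gamma$ is affine in $A$ up to the end of the next piece, and we conclude by induction.

Let $F$ be a flat containing $\g d$. By Lemma \ref{lem:cover}, some sheet $A$ contains a sector of $F$ opposite to $\g d$. Every point of $F$ lies on a segment of $F$ that starts far in $\g d$, has direction in $C$ and ends in that sector. Hence $F\subset A$, and $F=A$ by Lemma \ref{lem:flats}.
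\end{proof}

\section{Extensions of a scaffold}\label{sec:extension}

We fix a scaffold $Y$ and draw $\A$ with abscissa $\alpha_1$ and ordinate $\alpha_2$. Thus $-\overline C$ is the lower left quadrant, and every wall is vertical or has slope $\leq0$.

\subsection{Adding a sheet}

Let $y\in Y$ and $x=\rho(y)$. Write $\U_y$ for the set of apartments of $S_y$ that contain the germ $\tau_y(Q_y)$. By (S1) we identify each of them with $V$, compatibly with $\rho$, so that $o$ becomes $0$ and this germ generates $-\overline C$. Two elements $u,u'\in\U_y$ meet in a convex cone $K(u,u')\subset V$. This cone is a lower set, so it equals $V$ as soon as it meets $C$. For sheets $A,B$ through $y$, the set $D(A,B)$ coincides near $x$ with $x+K(T_yA,T_yB)$.

Let $M$ be a wall through $x$, with positive root $\beta$, and let $u\in\U_y$. A \textbf{flip} of $u$ along $M$ is an element $u'\in\U_y$ with $K(u,u')\supset\{\beta\leq0\}$. There are $q(M)$ flips, counting $u$ itself.

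Let $r$ be one of the two rays of $\ker\beta$. Consider the $u'\in\U_y$ with $r\subset K(u,u')$, and call two of them $u',u''$ equivalent if $r\setminus\{0\}$ lies in the interior of $K(u',u'')$. The equivalence classes are the \textbf{branches} of $u$ at $r$. By (S2), each branch contains exactly one flip of $u$. A branch is \textbf{occupied} by a sheet $A$ if it contains $T_yA$, and it is \textbf{free} if no sheet occupies it. We say that $u$ is \textbf{free at $r$} if the branch containing $u$ is free.

\begin{lemma}\label{lem:add}
Let $R\subset\A$ be a non-empty lower set that is a finite union of polygons, with boundary a polygonal line made of pieces of walls. Let $\sigma:R\to Y$ be a section of $\rho$ that maps each of these polygons into a sheet and satisfies $\sigma(x-\overline C)=Q_{\sigma(x)}$ for all $x\in R$. Assume that for every boundary point $x$ of $R$ there is $u_x\in\U_{\sigma(x)}$ such that
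\begin{enumerate}[(a)]
\item $\tau_{\sigma(x)}\circ\sigma$ takes its values in $u_x$ near $x$;
\item $u_x$ is free at both rays along which the boundary of $R$ leaves $x$.
\end{enumerate}
Then gluing a copy $A^*$ of $\A$ to $Y$ along $\sigma$ gives an extension of $Y$ with the same base and one more sheet. The stars at the new points can be chosen arbitrarily among those of the right type.
\end{lemma}

\begin{proof}
An interior point $x$ of $R$ is interior to $x'-\overline C$ for some $x'\in R$. So $\sigma$ takes its values in a single sheet $A$ near $x$, and we put $u_x=T_{\sigma(x)}A$.

Let $x\in R$ and $y=\sigma(x)$, and let $A$ be any sheet through $y$. We claim that $K(u_x,T_yA)$ lies in the tangent cone of $R$ at $x$. This is trivial if $x$ is interior. Otherwise it holds because $K(u_x,T_yA)$ is a convex cone that contains $-\overline C$ and, by (b), has neither boundary ray in its interior. So $\tau_y$ stays injective when we extend it by sending $A^*$ to $u_x$. Moreover, by (a), the set
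\[
D(A^*,A)=\{x'\in R\mid\sigma(x')\in A\}
\]
coincides near $x$ with $x+K(u_x,T_yA)$. This set is a non-empty lower set, hence connected, and it is a finite union of polygons. By Lemma \ref{lem:convex} it is enclosed. At a new point we choose a star and a Weyl--isomorphism from $A^*$ onto one of its apartments that sends this point to $o$.
\end{proof}

\subsection{The sweep}

Write $\ell_c$ for the vertical line $\alpha_1=c$. For sheets $A,B$ put
\[
\mu(A,B)=\sup\,\alpha_1(D(A,B))\in\R\cup\{+\infty\}.
\]
If this number is finite, it is the abscissa of a vertical side of $D(A,B)$. Since the sets $D(A,B)$ are lower sets, we have $\mu(A,A'')\geq\min(\mu(A,A'),\mu(A',A''))$.

Fix a sheet $B$ and a number $c$. On the sheets $A$ with $\mu(A,B)\geq c$, the condition $\mu(A,A')>c$ is an equivalence relation. We call its classes the \textbf{classes at $\ell_c$}.

\begin{lemma}\label{lem:classes}
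Suppose that $\ell_c$ is a wall, and let $y\in Y$ satisfy $\rho(y)\in\ell_c$.
\begin{enumerate}
\item Two sheets through $y$ satisfy $\mu(A,A')>c$ if and only if they occupy the same branch at the downward ray. In particular there are at most $q(\ell_c)$ classes at $\ell_c$.
\item If $u\in\U_y$ is not free at the upward ray, then $u=T_yA$ for some sheet $A$. In particular, if $u$ is free at the downward ray, it is free at the upward ray.
\end{enumerate}
\end{lemma}

\begin{proof}
A convex lower set containing $\rho(y)$ has a point to the right of $\ell_c$ if and only if its interior contains the open downward ray from $\rho(y)$. This is the first assertion. For the bound, take $y\in B$ so low that it lies in every sheet $A$ with $\mu(A,B)\geq c$. For part 2, a cone $K(u,T_yA)$ with the upward ray in its interior meets $C$, so it equals $V$.
\end{proof}

\begin{proposition}\label{prop:sweep}
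Let $A$ be a sheet, let $\ell_c$ be a wall, and let $H$ be the half-apartment $\{\alpha_1\leq c\}$ of $A$.
\begin{enumerate}
\item If the sheets $A'$ with $\mu(A',A)\geq c$ form fewer than $q(\ell_c)$ classes at $\ell_c$, one can add to $Y$ a sheet that contains $H$ and forms a new class.
\item Let $B$ be a sheet with $\mu(A,B)\geq c$. After adding at most one sheet to $Y$, there is a sheet $A^*\supset H$ with $\mu(A^*,B)=+\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
For part 1, apply Lemma \ref{lem:add} with $R=\{\alpha_1\leq c\}$ and $\sigma(R)=H$. By Lemma \ref{lem:classes}, at each point of $\ell_c$ some vertical flip of $A$ is free at both rays.

We turn to part 2. Choose $A$, among the sheets containing $H$, with $\mu(A,B)$ maximal. If this number is infinite we are done. Otherwise we enlarge $H$ so that $c=\mu(A,B)$. By maximality,
\begin{equation}\label{eq:start}
\text{no sheet $B'$ with $\mu(B',B)>c$ contains the whole line $\ell_c$ of $A$.}
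\end{equation}
Let $\mathcal H$ be the finite set of lines that carry a side of some $D(A',A'')$. Choose numbers $c=c_0<c_1<\dots<c_N$, and put $c_{N+1}=+\infty$, so that the open strips $c_i<\alpha_1<c_{i+1}$ contain no vertical line of $\mathcal H$ and no intersection point of two lines of $\mathcal H$.

For $0\leq i\leq N$ we shall construct a sheet $A_i$, a point $z_i\in\ell_{c_i}$ and a non-vertical wall $M_i$ through $z_i$. For $i<N$, let $w_{i+1}$ be the point where $M_i$ meets $\ell_{c_{i+1}}$. Put $A_{-1}=A$, and let $w_0$ be the upper point at infinity of $\ell_{c_0}$. We shall ensure:
\begin{enumerate}[(A)]
\item $z_i$ is not above $w_i$, and $z_i\in D(A_{i-1},A_i)$;
\item $\mu(A_i,B)>c_i$, and hence $\mu(A_i,B)\geq c_{i+1}$;
\item at the point $z_i$ of $A_i$ there is a free branch at the ray of $M_i$ that points to the right.
\end{enumerate}
Let $R_i$ be the part of the strip $c_i\leq\alpha_1\leq c_{i+1}$ that lies on or below $M_i$. Put
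\[
R=\{\alpha_1\leq c\}\cup R_0\cup\dots\cup R_N,
\]
and let $\sigma$ map $\{\alpha_1\leq c\}$ into $A$ and $R_i$ into $A_i$. By (A), the set $R$ is a lower set and $\sigma$ is well defined. If $x\in R_i$, every point of $x-\overline C$ to the left of $\ell_{c_i}$ lies in $z_i-\overline C$. By (A) and induction, $\sigma$ therefore maps $x-\overline C$ into $A_i$.

The boundary of $R$ runs down from $w_0$ to $z_0$, along $M_0$ to $w_1$, down to $z_1$, and so on. We choose the apartments $u_x$ of Lemma \ref{lem:add} as we go. To lighten the notation we write $T_xA'$ for $T_{\sigma(x)}A'$.

\medskip\noindent
\emph{Step 1: crossing a strip.} Suppose that $A_i$ and $M_i$ have been constructed. We claim that at each point $x\in M_i$ of the open strip, some flip $u_x$ of $T_xA_i$ along $M_i$ is free at both rays. We also claim that, if $i<N$, there is a free branch at the point $w_{i+1}$ of $A_i$, at the ray of $M_i$ that points to the left.

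If $M_i\notin\mathcal H$, the only occupied branch at any ray of $M_i$ is that of $A_i$. Since $q(M_i)\geq2$, both claims follow.

Suppose that $M_i\in\mathcal H$. In the open strip, $M_i$ meets no other line of $\mathcal H$. So whether a point of this open interval belongs to a set $D(A',A'')$, or to its interior, does not depend on the point. The number of occupied branches is therefore the same at all rays along the interval, including those issuing from its endpoints. By (C) it is less than $q(M_i)$. At an interior point $x$, every $T_xA'$ is a flip of $T_xA_i$ along $M_i$. Any flip that is not of this form is free at both rays.

\medskip\noindent
\emph{Step 2: crossing the line $\ell_{c_i}$.} Suppose that the construction has been done up to the index $i-1$. Let $z_i$ be the highest point of $\ell_{c_i}$, not above $w_i$, that lies in $D(A_{i-1},B')$ for some sheet $B'$ with $\mu(B',B)>c_i$. Fix such a sheet $B'$. Low points of $\ell_{c_i}$ qualify with $B'=B$, because $\mu(A_{i-1},B)\geq c_i$. For $i=0$ the qualifying points are bounded above, by \eqref{eq:start}. So $z_i$ exists.

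We first define $u'_x$ for the points $x\in\ell_{c_i}$ between $z_i$ and $w_i$, endpoints included. If $\ell_{c_i}$ is not a wall, then $\mu(A_{i-1},B)>c_i$. So $z_i=w_i$; we take $B'=A_{i-1}$ and $u'_{z_i}=T_{z_i}A_{i-1}$. Suppose now that $\ell_{c_i}$ is a wall.
\begin{itemize}
\item If $x$ is above $z_i$, no sheet through $\sigma(x)$ belongs to the class of $B$. By Lemma \ref{lem:classes}, some vertical flip $u'_x$ of $T_xA_{i-1}$ is free at the downward ray, and hence also at the upward ray.
\item If $x=z_i$, let $u'_x$ be the vertical flip of $T_xA_{i-1}$ that lies in the branch occupied by $B'$ at the downward ray. If $z_i\neq w_i$, then $u'_x$ is free at the upward ray. Otherwise, by Lemma \ref{lem:classes}, it would equal $T_xB''$ for a sheet $B''$ in the class of $B$, and $B''$ would meet $A_{i-1}$ above $z_i$.
\end{itemize}

For $x\neq w_i$ put $u_x=u'_x$. Let $x=w_i$, with $i\geq1$. The apartment $u'_x$ agrees with $T_xA_{i-1}$ on $\{\alpha_1\leq0\}$. By Step 1 it has a free branch at the left-pointing ray of $M_{i-1}$. Let $u_x$ be the flip of $u'_x$ along $M_{i-1}$ that lies in this branch. Since $M_{i-1}$ is not vertical, $u_x$ and $u'_x$ agree near the downward ray. Conditions (a) and (b) of Lemma \ref{lem:add} now hold at all these points $x$ other than $z=z_i$.

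The apartment $u_z$ is free at the ray along which the boundary arrives at $z$. So none of the finitely many cones $K(u_z,T_zA')$, for $A'$ a sheet through $\sigma(z)$, meets $C$. The cone $K(u_z,T_zB')$ has the downward ray in its interior. Hence, turning from the downward ray towards the right, there is a last ray $r$ that lies in one of these cones, and $r$ is contained in $\{\alpha_1>0,\ \alpha_2\leq0\}\cup\{0\}$. Choose a sheet $A_i$ through $\sigma(z)$ with $r\subset K(u_z,T_zA_i)$. Then $r$ is a side of this cone, so $z+r$ lies in a non-vertical wall $M_i$.

Condition (A) is clear. By the choice of $r$, the apartment $u_z$ is free at $r$, which gives (C). Both $T_zA_i$ and $T_zB'$ agree with $u_z$ near the downward ray, so $\mu(A_i,B')>c_i$, which gives (B). Finally, $u_z$ agrees with $T_zA_{i-1}$ on the part of the tangent cone of $R$ to the left of the downward ray, and with $T_zA_i$ on the part to its right. So (a) and (b) hold at $z$ as well.

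\medskip
Lemma \ref{lem:add} now provides a sheet $A^*\supset H$. We have $\mu(A^*,A_N)=+\infty$ because $R_N\subset D(A^*,A_N)$, and $\mu(A_N,B)=+\infty$ by (B). Hence $\mu(A^*,B)=+\infty$.
\end{proof}

Of course, the proposition also holds with the roles of $\alpha_1$ and $\alpha_2$ exchanged.

\subsection{Change of base}

\begin{proposition}\label{prop:base}
Let $\g d'$ be a sector-germ that is adjacent to the base in some sheet $B$. Then $Y$ has an extension with base $\g d'$.
\end{proposition}

\begin{proof}
We may assume that $\g d'$ is the germ of $-s_1C$ in $B$. On $-s_1C$ the root $\alpha_1$ is positive and all other positive roots are negative. So a sheet $A$ contains $\g d'$ if and only if $\mu(A,B)=+\infty$.

Let $A$ be a sheet of $Y$ for which $c_A=\mu(A,B)$ is finite. Proposition \ref{prop:sweep} provides a sheet $A^*$ that contains $\g d'$ and the half-apartment $\{\alpha_1\leq c_A\}$ of $A$. As $\mu(A,A^*)=c_A$, this half-apartment is exactly $A\cap A^*$. Treating all such $A$ in turn, we obtain a scaffold $Y'$ whose new sheets all contain $\g d'$. Let $A^\dagger$ be the closure of the symmetric difference of $A$ and $A^*$. It is a flat by Lemma \ref{lem:flats}.

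Let $\mathcal F$ consist of the flats $A^\dagger$ and of the sheets of $Y'$ that contain $\g d'$. The members of $\mathcal F$ contain $\g d'$ and cover $Y'$, since $A\subset A^*\cup A^\dagger$. We take them as the new sheets. By Lemma \ref{lem:flats}, it only remains to show that $F\cap F'$ is connected for all $F,F'\in\mathcal F$. Put $F^+=F$ if $F$ is a sheet of $Y'$, and $F^+=A^*\cap\{\alpha_1\geq c_A\}$ if $F=A^\dagger$. We join any $y\in F\cap F'$ to $\g d'$ inside $F\cap F'$.

Suppose that $y\in F^+\cap F'^+$. The two sheets of $Y'$ that contain $F^+$ and $F'^+$ have a closed convex intersection, which contains $y$ and $\g d'$. So it contains the sector with base point $y$ and germ $\g d'$. On this sector $\alpha_1\geq\alpha_1(\rho(y))$, so the sector lies in $F^+\cap F'^+$.

Otherwise we may assume that $F=A^\dagger$, $y\in A$ and $\alpha_1(\rho(y))>c_A$. Every sheet $A'$ through $y$ satisfies $\mu(A,A')>c_A$, and hence $\mu(A',B)=c_A$. So $y\notin F'^+$, and $F'=A'^\dagger$ for a sheet $A'\ni y$ with $c_{A'}=c_A$. The horizontal segment of $Q_y$ from $y$ to $\ell_{c_A}$ lies in $F\cap F'$ and ends in $F^+\cap F'^+$. This brings us back to the first case.
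\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The construction}

Let $Y_0$ be the scaffold with the single sheet $\A$ and any choice of stars. Consider a scaffold obtained from $Y_0$ by finitely many applications of Propositions \ref{prop:sweep} and \ref{prop:base}. Each of its sheets is joined to $\A$ by a chain of flats in which consecutive terms share a half-apartment. A half-apartment contains sector-germs of both signs, and by Lemma \ref{lem:cover} every sector-germ of a flat lies in a sheet. Hence any two sector-germs of the same sign are joined by a \textbf{gallery}: a sequence of sector-germs in which consecutive terms are adjacent in some flat.

Each of the following tasks can therefore be carried out by finitely many further applications of the two propositions.
\begin{enumerate}[(T1)]
\item \emph{Make a given negative sector-germ of a flat into the base.} Follow a gallery. At each step the relevant flat contains the base, so it is a sheet by Lemma \ref{lem:straight}, and Proposition \ref{prop:base} applies.
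\item \emph{Given a half-apartment $H$ of a flat, with wall $M$, produce $q(M)$ flats any two of which meet exactly in $H$.} Take as base the negative sector-germ of $H$ that has a panel parallel to $M$. The flat is then a sheet, and we may assume that $H=\{\alpha_1\leq c\}$. By part 1 of Proposition \ref{prop:sweep} we can arrange that there are $q(M)$ classes at $\ell_c$. By part 2 we can arrange that each class has a sheet containing $H$.
\end{enumerate}

A scaffold has countably many negative sector-germs, and its sheets have countably many half-apartments. By the usual diagonal enumeration we obtain a sequence of extensions $Y_0\subset Y_1\subset\cdots$ with two properties. Task (T1) is performed infinitely often for every negative sector-germ that ever appears. Task (T2) is performed for every half-apartment of every sheet that ever appears. Put
\[
\Delta=\bigcup_nY_n,
\]
and let $\mathcal A$ be the set of all flats of all the $Y_n$. From now on an \textbf{apartment} is a member of $\mathcal A$. By construction:
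\begin{quote}
$(*)$ Given finitely many apartments and a negative sector-germ of one of them, there is a $Y_n$ with this base in which they are all flats.
\end{quote}
By Lemma \ref{lem:straight}, every apartment is a sheet of some $Y_n$. By $(*)$, Lemma \ref{lem:flats} applies to any two apartments.

\subsection{Verification of the axioms}

\begin{lemma}\label{lem:segment}
Let $A,B$ be apartments, and let $x,y\in A\cap B$ satisfy $x\leq y$ in $A$. Then $[x,y]_A=[x,y]_B$.
\end{lemma}

\begin{proof}
Assume that $x\neq y$. The germ of $[x,y]_A$ at $x$ defines a positive generic ray $r$ of $S_x$. Let $r'\subset T_xB$ be given by (S3), and let $x'\neq x$ be a point of $B$ in the direction $r'$ from $x$. Choose a negative sector-germ of $B$ whose closed direction contains $r'$. By $(*)$, make it the base of a scaffold in which $A$ and $B$ are flats. Then $B$ is a sheet. Suitably parametrized, the concatenation of $[x',x]_B$ and $[x,y]_A$ is straight, and its initial velocity lies in $\overline C$. By Lemma \ref{lem:straight} it is an affine segment of $Q_y\subset B$.
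\end{proof}

\begin{lemma}\label{lem:ray}
If $A\cap B$ contains a generic ray of $A$, then $A\cap B$ is enclosed and is fixed by a Weyl--isomorphism $A\to B$.
\end{lemma}

\begin{proof}
Since $\T\setminus\{0\}$ is open, every point of $A$ is comparable for $\leq$ with the far points of the ray. By Lemma \ref{lem:segment} the set $A\cap B$ is connected. Apply Lemma \ref{lem:flats}.
\end{proof}

The next two lemmas establish in $\Delta$ two familiar properties of masures. Compare \cite[\S3.1]{CMR20} for the first and \cite[Prop.~2.9]{Rou11} for the second.

\begin{lemma}\label{lem:opposite}
Let $Q,Q'$ be sectors with the same base point $z$, whose germs at $z$ are opposite in some apartment of $S_z$. Then some apartment of $\Delta$ contains $\overline Q\cup\overline{Q'}$.
\end{lemma}

\begin{proof}
Say that $Q'$ is negative. By $(*)$, take its germ at infinity as base, so that $\overline{Q'}=Q_z$. By Lemma \ref{lem:cover}, some sheet $A$ contains a subsector of $Q$. Consider a ray of $Q$ issuing from $z$. Its far points lie in $A$. Preceded by a segment of the opposite ray of $Q'$, it forms a straight path. By Lemma \ref{lem:straight} the whole ray lies in $A$. So $A$ contains $Q$, $z$ and $Q_z$. It contains $\overline Q$ by part 1 of Lemma \ref{lem:flats}.
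\end{proof}

\begin{lemma}\label{lem:tripod}
Let $A,B$ be apartments containing a sector-germ $\g c$. Let $\g c'$ be adjacent to $\g c$ in $B$, along a vectorial panel $P$. Let $\g R$ be either $\g c'$ or the germ of a chimney of $B$ with direction $P$. Then $A$ is covered by at most two apartments that contain $\g R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ray}, $A\cap B$ is a finite intersection of half-apartments of $B$ containing $\g c$. Each of them contains $\g R$, unless its wall is parallel to $P$. So assume that $\g R\not\subset A$. Then $A\cap B$ has a side containing a ray $z+P$. By Lemma \ref{lem:cover}, the germ $\g R$ lies in the half-apartment of $B$ on the other side of this ray. We choose $z$ in the interior of the side, so that $A\cap B$ is a half-plane near $z$.

Let $M$ be the wall of $A$ containing $z+P$, and let $H$ be the half-apartment of $A$ bounded by $M$ that contains $\g c$. Let $Q$ be the sector of $B$ with base point $z$ and germ $\g c'$. Then $Q\cap A=\emptyset$ and $\g R\subset\overline Q$. The sector of $B$ opposite to $Q$ at $z$ lies on the same side of $z+P$ as $\g c$. So near $z$ it coincides with a sector $Q'\subset H$ of $A$.

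By Lemma \ref{lem:opposite}, some apartment $A^*$ contains $\overline Q\cup\overline{Q'}$. These two closed sectors contain the two rays of $M$ issuing from $z$. So the enclosed set $A\cap A^*$ contains $M\cup Q'$, and hence $H$. It is no larger than $H$, for otherwise it would be a neighborhood of $z$ in $A^*$ and would meet $Q$. By Lemma \ref{lem:flats}, the closure $A^\dagger$ of the symmetric difference of $A$ and $A^*$ is an apartment. Both $A^*$ and $A^\dagger$ contain $\overline Q$, and together they cover $A$.
\end{proof}

\begin{proposition}
The pair $(\Delta,\mathcal A)$ is a masure of type $\A$.
\end{proposition}

\begin{proof}
Axiom (MA1) holds by definition, and (MAO) is Lemma \ref{lem:segment}.

In (MA4), and in (MA2) when $F$ is a generic ray or a splayed chimney, the set $A\cap A'$ contains a generic ray. By Lemma \ref{lem:ray} it is enclosed, so it contains the required enclosure, and it is fixed by a Weyl--isomorphism. In the remaining cases of (MA2), $F$ is a point, a germ of an interval or a closed face. By Lemma \ref{lem:cover} it lies in one of the enclosed sets given by part 1 of Lemma \ref{lem:flats}, and then so does $\cl_A(F)$.

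For (MA3), let $F$ lie in an apartment $A$ and $\g R$ in an apartment $B$. Choose a sector-germ $\g c$ of $B$ whose closed direction contains the direction of $\g R$. Join a sector-germ of $A$ to $\g c$ by a gallery. Applying Lemma \ref{lem:tripod} at each step, we cover $A$ by finitely many apartments containing $\g c$. Either $\g R=\g c$, or the direction of $\g R$ is a panel and we apply the lemma once more. So $A$ is covered by finitely many apartments containing $\g R$. Each of them meets $A$ in a finite union of enclosed sets. By Lemma \ref{lem:cover}, one of them contains $F$.
\end{proof}

\subsection{Thickness, residues and automorphisms}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $H$ be a half-apartment of an apartment $A$, and let $y$ lie on its wall $M$. The $q(M)$ apartments $A'$ produced by (T2) have distinct images $T_yA'$. By (S2), these are all the apartments of $S_y$ that contain the corresponding half of $T_yA$.

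In $S_y$, a ray of $M$ is a face of exactly $q(M)+1$ vectorial chambers, and we have just seen that all of them come from $\Delta$. Since $\tau_y$ is injective, this proves assertion 1.

Let $y$ be a vertex, and let $S_y$ be the star of the twin tree $L$. By the first paragraph, if an edge of $L$ lies in some $T_yA$, then so does every adjacent edge. As $L_+$ and $L_-$ are connected, every edge of $L$ lies in some $T_yA$. Applying Lemma \ref{lem:opposite} to two opposite edges, we see that every twin apartment of $L$ is of the form $T_yA$. So $\tau_y$ identifies the residue of $\Delta$ at $y$ with $L$.

Finally, the star at a vertex is chosen freely, either in $Y_0$ or when Lemma \ref{lem:add} creates that vertex. We choose it in the prescribed class, which gives assertion 2. At each stage only countably many vertices are created, and only countably many have been created before. If the classes are uncountable, we can therefore always choose twin trees that have not been used yet.
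\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
The simple roots are not conjugate, so $(q_1,q_2)$ defines a $W^a$-invariant function $q$. Let $\mathcal R_x$ consist of all twin trees with the valencies prescribed at $x$. By Theorem \ref{thm:RT} there are uncountably many of them. This remains true if isomorphisms are allowed to exchange the two trees or the two colors, and we use this coarser notion. Let $\Delta$ be given by Theorem \ref{thm:main}, with pairwise non-isomorphic residues.

An automorphism $g$ of $\Delta$ is affine on each apartment and preserves walls. So it induces isomorphisms between residues, and hence fixes every vertex. Let $A$ be an apartment, identified with $\A$. The set $A\cap gA$ contains the lattice of points with $\alpha_1,\alpha_2\in\Z$. By Lemma \ref{lem:segment} it contains the generic ray $\{\alpha_1=\alpha_2\geq0\}$. By Lemma \ref{lem:ray} it is convex, so $gA=A$. The affine map $g|_A$ fixes a lattice, so it is the identity. Thus $g=1$.

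The residue at the origin can be any twin tree with valencies $q_1+1$ and $q_2+1$. This proves the last assertion. Since each $\Delta$ has only countably many vertices, it also shows that uncountably many isomorphism classes of masures occur.
\end{proof}

\begin{remark}
The masures constructed here have countably many apartments, so they are not locally complete in the sense of \cite{CMR20}. The method says nothing about rank three or more, where the boundary traced in Proposition \ref{prop:sweep} would no longer be a curve.
\end{remark}

\section{Proof of Theorem \ref{thm:nomasure}}\label{sec:datum}

Let $\K=\mathbb F_2(\!(\varpi)\!)$, with its normalized valuation $\omega$. Working in characteristic two spares us all signs. Throughout this section $\{i,j\}=\{1,2\}$.

\subsection{The root datum}

Fix homomorphisms $\chi_1,\chi_2:\K^\times\to\K^\times$ with $\omega\circ\chi_1=a\,\omega$ and $\omega\circ\chi_2=b\,\omega$. Let $Z=\K^\times\times\K^\times$, and write its elements as $h_1(t_1)h_2(t_2)$. Define characters $e_{\alpha_i}:Z\to\K^\times$ by
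\[
e_{\alpha_i}(h_i(t))=t^2,\qquad e_{\alpha_i}(h_j(t))=\chi_j(t)^{-1}.
\]
The involutions $s_i(h)=h\cdot h_i(e_{\alpha_i}(h))^{-1}$ define an action of $W^v$ on $Z$. Every root can be written $\beta=w\alpha_i$ for a unique pair $(w,i)$, and we put $e_\beta=e_{\alpha_i}\circ w^{-1}$. The homomorphism
\[
\lambda:Z\to V,\qquad h_1(t_1)h_2(t_2)\mapsto\omega(t_1)\alpha_1^\vee+\omega(t_2)\alpha_2^\vee
\]
is $W^v$-equivariant. Hence
\begin{equation}\label{eq:torus}
\omega(e_\beta(h))=\beta(\lambda(h))\qquad(\beta\in\Phi,\ h\in Z).
\end{equation}

The positive roots split into the two families $\Phi_i=\{\alpha_i,\ s_i\alpha_j,\ s_is_j\alpha_i,\dots\}$, and $\Phi_i\setminus\{\alpha_i\}=s_i\Phi_j$. Every prenilpotent pair of roots is conjugate under $W^v$ to a pair in $\Phi_1$. For $\beta\in\Phi^+$ let $U_\beta=\{x_\beta(c)\mid c\in\K\}$ be a copy of the additive group of $\K$. Put
\[
N_i=\bigoplus_{\beta\in\Phi_i}U_\beta=U_{\alpha_i}\times N_i',\qquad U^+=N_1*N_2,\qquad B=U^+\rtimes Z,
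\]
where $N'_i$ is the sum of the $U_\beta$ with $\beta\ne\alpha_i$, and $hx_\beta(c)h^{-1}=x_\beta(e_\beta(h)c)$. We write $x_i$ for $x_{\alpha_i}$. Let $\pi_i:U^+\to U_{\alpha_i}$ be the homomorphism that is the identity on $U_{\alpha_i}$ and is trivial on $N_i'$ and on $N_j$. Its kernel is the free product of $N_i'$ and of the groups $x_i(c)N_jx_i(c)^{-1}$, $c\in\K$.

Let $L_i=\SL_2(\K)\rtimes h_j(\K^\times)$, where $h_j(t)$ acts as conjugation by the diagonal matrix with entries $\chi_j(t)^{-1}$ and $1$. In $L_i$ we identify
\[
x_i(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad
h_i(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad
s_i=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Conjugation by $s_i$ induces on $Z$ the involution defined above. The subgroup $B_i=U_{\alpha_i}Z$ acts on $N_i'$, with $U_{\alpha_i}$ acting trivially. So $L_i$ acts on the induced free product, which has one copy of $N_i'$ for each of the cosets $B_i$ and $x_i(c)s_iB_i$. We identify the copy indexed by $s_iB_i$ with $N_j$, by sending $x_\beta(c)$ to $x_{s_i\beta}(c)$. This identifies the induced free product with $\ker\pi_i$, compatibly with the action of $B_i$. Hence $P_i=\ker\pi_i\rtimes L_i$ contains $B$. Put
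\[
G=P_1*_BP_2.
\]

The involutions $s_1,s_2$ define a homomorphism $W^v\to G$. For all $w$ and $i$ put $x_{w\alpha_i}(c)=wx_i(c)w^{-1}$, and let $U_{w\alpha_i}$ be the group of these elements. On positive roots this agrees with the previous definition, by induction on the length of $w$. The following properties are then immediate.
\begin{itemize}
\item The group $Z$ normalizes each $U_\beta$ and acts on it through $e_\beta$. Together these groups generate $G$.
\item The root groups of a prenilpotent pair commute.
\item For $c\neq0$, the element $m(x_i(c))=x_{-\alpha_i}(c^{-1})x_i(c)x_{-\alpha_i}(c^{-1})$ equals $h_i(c)s_i$. It conjugates $U_\beta$ to $U_{s_i\beta}$.
\item $U_{-\alpha_i}\not\subset U^+$, because $P_i$ embeds in $G$.
\end{itemize}
So $(G,(U_\beta),Z)$ is an RGD system. This implies $ZU^+\cap U^-=\{1\}$, where $U^-$ is generated by the negative root groups \cite[Chapter 8]{AB08}. We thus have a generating root datum of type $\Phi$ in the sense of \cite{Cha09,Rou17}.

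\subsection{The valuation}

Put $\varphi_\beta(x_\beta(c))=\omega(c)$. For a reduced root system, the axioms of a valuation \cite{Cha09,Rou17} are as follows.
\begin{enumerate}[(V2.2)]
\item[(V0)] Each $\varphi_\beta$ takes at least three values.
\item[(V1)] Each $U_{\beta,k}=\varphi_\beta^{-1}([k,+\infty])$ is a subgroup, and $U_{\beta,+\infty}=\{1\}$.
\item[(V2.1)] $\varphi_{s_\alpha\beta}(m(u)vm(u)^{-1})=\varphi_\beta(v)-\beta(\alpha^\vee)\varphi_\alpha(u)$ for $u\in U_\alpha\setminus\{1\}$ and $v\in U_\beta\setminus\{1\}$.
\item[(V2.2)] Conjugation by an element of $Z$ shifts $\varphi_\beta$ by a constant.
\item[(V3)] If $\{\alpha,\beta\}$ is prenilpotent, then $[U_{\alpha,k},U_{\beta,l}]$ lies in the group generated by the $U_{m\alpha+n\beta,\,mk+nl}$ with $m,n\geq1$.
\end{enumerate}
Here (V0), (V1) and (V3) are clear, and (V2.2) follows from \eqref{eq:torus}. For (V2.1) we may assume that $u=x_i(c)$. Then $m(u)=h_i(c)s_i$, and by \eqref{eq:torus} the shift is $(s_i\beta)(\alpha_i^\vee)\,\omega(c)=-\beta(\alpha_i^\vee)\,\omega(c)$, as required. So $\varphi$ is a discrete valuation, for any choice of $\chi_1$ and $\chi_2$.

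An action of $G$ on a masure by automorphisms is \textbf{compatible} with $\varphi$ if some apartment can be identified with $\A$ so that each $h\in Z$ acts on it as the translation by $-\lambda(h)$, and each $U_{\beta,k}$ fixes the set $\{\beta+k\geq0\}$ pointwise. For such an action, the group
\[
G_0=\langle U_{\beta,0}\mid\beta\in\Phi\rangle
\]
fixes the origin. Note that $G_0$ contains $s_i=m(x_i(1))$.

\subsection{The obstruction}

We now choose the characters. Put $\chi_1(t)=t^a$ and $\eta=\varpi^{2a+1}$. The group $\K^\times$ is the direct product of $\varpi^{\Z}$ and of the groups $(1+\varpi^n)^{\Z_2}$, for $n$ odd. Let $\chi_2$ be the continuous homomorphism with
\[
\chi_2(\varpi)=\varpi^b,\qquad\chi_2(1+\eta)=1+\varpi,\qquad\chi_2(1+\varpi^n)=1\quad(n\text{ odd},\ n\neq2a+1).
\]

\begin{lemma}\label{lem:obstruction}
There is $g\in G_0\cap U^+$ with $\pi_1(g)=x_1(\varpi^{-1})$.
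\end{lemma}

\begin{proof}
For $c\neq0$ put $k_i(c)=x_i(c)s_i$. In $\SL_2(\K)$ we have
\begin{equation}\label{eq:sl2}
k_i(c)=x_{-\alpha_i}(c^{-1})\,h_i(c)\,x_i(c^{-1}).
\end{equation}
The pair $\{-\alpha_i,\alpha_j\}=s_i\{\alpha_i,s_i\alpha_j\}$ is prenilpotent, so $U_{-\alpha_i}$ commutes with $U_{\alpha_j}$. As all root elements are involutions, \eqref{eq:sl2} gives
\begin{equation}\label{eq:conj}
k_i(c)^{-1}\,x_j(d)\,k_i(c)=x_i(c^{-1})\,x_j(\chi_i(c)d)\,x_i(c^{-1}).
\end{equation}
In particular,
\[
g_1:=k_1(\varpi^2)^{-1}\,x_2(\varpi)\,k_1(\varpi^2)=x_1(\varpi^{-2})\,x_2(\eta)\,x_1(\varpi^{-2}).
\]
Put $g=k_2(1+\eta)^{-1}\,g_1\,k_2(1)$. By their definitions, $g_1$ and $g$ belong to $G_0$. Since $x_2(\eta)k_2(1)=k_2(1+\eta)$, we have
\[
g=\bigl(k_2(1+\eta)^{-1}\,x_1(\varpi^{-2})\,k_2(1+\eta)\bigr)\cdot\bigl(k_2(1)^{-1}\,x_1(\varpi^{-2})\,k_2(1)\bigr).
\]
By \eqref{eq:conj}, the two factors are conjugates, by elements of $U_{\alpha_2}$, of $x_1((1+\varpi)\varpi^{-2})$ and of $x_1(\varpi^{-2})$ respectively. So $g\in U^+$ and $\pi_1(g)=x_1(\varpi^{-1})$.
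\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nomasure}]
Write $g=x_1(\varpi^{-1})u$ with $u\in\ker\pi_1$. Since $s_1$ normalizes $\ker\pi_1$, formula \eqref{eq:sl2} gives
\[
g':=x_{-\alpha_1}(\varpi)\,g\,s_1\in G_0\cap h_1(\varpi^{-1})\,U^+.
\]
Suppose that $G$ acts on a masure compatibly with $\varphi$. Every element of $U^+$ fixes a subsector of $C$ pointwise. So $g'$ acts on some subsector of $C$ as the translation by $\alpha_1^\vee$, and it fixes the origin. The apartments $\A$ and $g'\A$ both contain the origin and the germ of $C$. By (MA2) and (MA4), some Weyl--isomorphism $\phi:g'\A\to\A$ fixes the origin and a subsector of $C$. Then $\phi\circ g'$ is an affine map of $\A$ that fixes the origin and is a non-trivial translation on an open set. This is absurd.

Finally, suppose that there is a good family of parahoric subgroups. We recall three properties of the associated bordered masure; see \cite{Cha09} and \cite[\S4]{Rou17}. The group $G_0$ fixes the origin. The projection onto the fa\c{c}ade of a spherical face at infinity is well defined, and hence commutes with the stabilizer of that face. The fa\c{c}ade of the panel stabilized by $P_1$ is the Bruhat--Tits building of $L_1$, on which $P_1$ acts through $L_1$. So $g\in G_0\cap P_1$ fixes the projection of the origin to this building. But $g$ acts there as $x_1(\varpi^{-1})$, which moves every point of the standard apartment with $\alpha_1<1$. This is again a contradiction.
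\end{proof}

\begin{thebibliography}{CMR20}

\bibitem[AB08]{AB08} P.~Abramenko and K.~S.~Brown, \emph{Buildings. Theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[BK12]{BK12} A.~Berenstein and M.~Kapovich, Affine buildings for dihedral groups, \emph{Geom. Dedicata} 156 (2012), 171--207.

\bibitem[BT72]{BT72} F.~Bruhat and J.~Tits, Groupes r\'eductifs sur un corps local I. Donn\'ees radicielles valu\'ees, \emph{Publ. Math. IH\'ES} 41 (1972), 5--251.

\bibitem[Cha09]{Cha09} C.~Charignon, Structures immobili\`eres pour un groupe de Kac--Moody sur un corps local, arXiv:0912.0442.

\bibitem[CMR20]{CMR20} C.~Ciobotaru, B.~M\"uhlherr and G.~Rousseau, The cone topology on masures, with an appendix by A.~H\'ebert, \emph{Adv. Geom.} 20 (2020), 1--28.

\bibitem[GR08]{GR08} S.~Gaussent and G.~Rousseau, Kac--Moody groups, hovels and Littelmann paths, \emph{Ann. Inst. Fourier} 58 (2008), 2605--2657.

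\bibitem[Heb20]{Heb20} A.~H\'ebert, A new axiomatics for masures, \emph{Canad. J. Math.} 72 (2020), 732--773.

\bibitem[Heb22]{Heb22} A.~H\'ebert, A new axiomatics for masures II, \emph{Adv. Geom.} 22 (2022), 513--522.

\bibitem[Heb26]{Heb26} A.~H\'ebert, Masures associated with split Kac--Moody groups over valued fields, arXiv:2604.15943.

\bibitem[RR06]{RR06} B.~R\'emy and M.~Ronan, Topological groups of Kac--Moody type, right-angled twinnings and their lattices, \emph{Comment. Math. Helv.} 81 (2006), 191--219.

\bibitem[Ron86]{Ron86} M.~Ronan, A construction of buildings with no rank 3 residues of spherical type, in \emph{Buildings and the geometry of diagrams (Como, 1984)}, Lecture Notes in Math. 1181, Springer, 1986, 242--248.

\bibitem[RT94]{RT94} M.~Ronan and J.~Tits, Twin trees I, \emph{Invent. Math.} 116 (1994), 463--479.

\bibitem[RT99]{RT99} M.~Ronan and J.~Tits, Twin trees II. Local structure and a universal construction, \emph{Israel J. Math.} 109 (1999), 349--377.

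\bibitem[Rou11]{Rou11} G.~Rousseau, Masures affines, \emph{Pure Appl. Math. Q.} 7 (2011), 859--921.

\bibitem[Rou16]{Rou16} G.~Rousseau, Groupes de Kac--Moody d\'eploy\'es sur un corps local, II. Masures ordonn\'ees, \emph{Bull. Soc. Math. France} 144 (2016), 613--692.

\bibitem[Rou17]{Rou17} G.~Rousseau, Almost split Kac--Moody groups over ultrametric fields, \emph{Groups Geom. Dyn.} 11 (2017), 891--975.

\bibitem[Tit86]{Tit86} J.~Tits, Immeubles de type affine, in \emph{Buildings and the geometry of diagrams (Como, 1984)}, Lecture Notes in Math. 1181, Springer, 1986, 159--190.

\bibitem[Tit90]{Tit90} J.~Tits, R\'esum\'e de cours, \emph{Annuaire du Coll\`ege de France}, 1989--1990.

\end{thebibliography}
\end{document}
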